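\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Optimal counting limit laws on translation surfaces]{Optimal counting limit laws for geodesics on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F10, 60F05, 60F10, 60K05}
\keywords{Translation surfaces, saddle connections, Berry--Esseen theorem, large deviations}

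\begin{document}

\begin{abstract}
We show that, on every translation surface, the counting central limit theorem of Cantrell and Pollicott holds with the optimal error $O(T^{-1/2})$, uniformly over convex sets, for every non-degenerate vector of costs. We also find the exact growth condition on a cost under which the central limit theorem holds, and we prove a full large deviation principle together with sharp asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

Consider a sum of $n$ independent, identically distributed random vectors. It obeys the central limit theorem at scale $\sqrt n$ exactly when the second moment is finite. A third moment gives the error $O(n^{-1/2})$, and exponential moments give precise large deviations. One would like equally complete answers when the sum is replaced by a quantity accumulated along a geodesic, and randomness is replaced by counting.

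For geodesics on translation surfaces, Cantrell and Pollicott \cite{CP} proved a central limit theorem without a rate, and showed that large deviations are exponentially rare. There is an arithmetic obstruction to obtaining a rate, since the lengths of geodesics might lie very close to a lattice. In this work we show that the obstruction is absent on every translation surface, and we obtain counting versions of all three classical statements.

\subsection{Translation surfaces}
Let $(X,\omega)$ be a translation surface with at least one singularity, that is, a zero of $\omega$. Let $\cS$ be its set of oriented saddle connections. A \emph{path} is a string $p=s_1\cdots s_n$ of saddle connections which forms a local geodesic, so that consecutive ones meet at an angle of at least $\pi$ on both sides. We call $p$ \emph{closed} if $pp$ is also a path. Functions on $\cS$, such as the length $\ell$, are extended additively to paths.

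Fix a singularity $x$. Let $\cP$ be the set of paths starting at $x$, let $\cP(T)=\{p\in\cP:\ell(p)<T\}$, and let $\mu_T$ be the uniform probability measure on $\cP(T)$. We always take $T\ge1$ large enough that $\cP(T)\neq\emptyset$. Write $h>0$ for the exponential growth rate of $\#\cP(T)$.

A \emph{saddle cost function} is a map $\varphi:\cS\to\R^d$ with $|\varphi(s)|=O(\ell(s))$. Examples are the holonomy $\int_s\omega$, and the constant $1$, which counts the singularities visited after the first. By \cite[\S1.1]{CP} there are a vector $\Lambda$ and a matrix $\Sigma$ such that, under $\mu_T$, the law of $(\varphi(p)-\Lambda T)/\sqrt T$ tends to the Gaussian law $N(0,\Sigma)$. In both examples $\Sigma$ is invertible. We measure the error by
\[
\Delta_T(\varphi)=\sup_{B\subset\R^d\text{ convex}}\left|\mu_T\left\{p:\frac{\varphi(p)-\Lambda T}{\sqrt T}\in B\right\}-N(0,\Sigma)(B)\right|.
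\]

\begin{theorem}\label{thm.cost}
On every translation surface, and for every saddle cost function with $\Sigma$ invertible, we have $\Delta_T(\varphi)=O(T^{-1/2})$. The rate is optimal on every surface: for $\varphi\equiv1$ we have $\liminf_{T\to\infty}\sqrt T\,\Delta_T(\varphi)>0$.
\end{theorem}

No Diophantine condition is imposed on the surface or on the cost. Theorem \ref{thm.cost} is a special case of the next result, in which the growth hypothesis is removed and the constant does not depend on $\varphi$.

\begin{theorem}\label{thm.general}
Let $\varphi:\cS\to\R^d$ be any function. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{s\in\cS}|\varphi(s)|^2e^{-h\ell(s)}<\infty$;
\item for some $\Lambda$ and $\Sigma$, the law of $(\varphi(p)-\Lambda T)/\sqrt T$ under $\mu_T$ tends to $N(0,\Sigma)$;
\item for some $\Lambda$, these laws are tight as $T\to\infty$.
\end{enumerate}
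Suppose that they hold. Then $\Sigma$ is singular if and only if, for some $v\ne0$, the function $\langle v,\varphi\rangle$ is a constant multiple of $\ell$ on closed paths. If $\Sigma$ is invertible and $\psi=\Sigma^{-1/2}\varphi$, then
\begin{equation}\label{eq.main}
\Delta_T(\varphi)\le\frac{K}{\sqrt T}\left(1+\sum_{s\in\cS}|\psi(s)|^2\min\{|\psi(s)|,\sqrt T\}\,e^{-h\ell(s)}\right),
\end{equation}
where $K$ depends only on $(X,\omega)$ and $d$. The bound \eqref{eq.main} also holds if $\mu_T$ is replaced by the uniform measure on prime closed paths of length less than $T$, taken up to cyclic permutation.
\end{theorem}

In particular the error is $O(T^{-1/2})$ whenever $\sum_s|\varphi(s)|^3e^{-h\ell(s)}<\infty$, which allows $\varphi$ to grow exponentially. The shape of \eqref{eq.main} is that of Katz's bound for independent sums \cite{Katz}.

We turn to large deviations. For a saddle cost function and $t\in\R^d$, let $h(t)$ be the abscissa of convergence in $u$ of $\sum_{p\in\cP}e^{\langle t,\varphi(p)\rangle-u\ell(p)}$. This is a finite convex function with $h(0)=h$. It is remarked in \cite{CP} that the exponential rate can be identified for small deviations. We identify it for all deviations.

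\begin{theorem}\label{thm.ldp}
For every saddle cost function, the laws of $\varphi(p)/T$ under $\mu_T$ satisfy the large deviation principle on $\R^d$ with speed $T$ and good rate function
\[
I(\alpha)=h+\sup_{t\in\R^d}\big(\langle t,\alpha\rangle-\max\{h(t),0\}\big).
\]
\end{theorem}

Now let $d=1$ and $\Sigma>0$. We call $\varphi$ \emph{lattice} if $\varphi-\kappa\ell$ takes values in $\delta\Z$ on closed paths, for some $\kappa\in\R$ and $\delta>0$. In that case we take $\delta$ maximal. Define the open set
\[
\cT=\Big\{t\in\R:\ h(t)>0\ \text{ and }\ h(t)>\limsup_{\ell(s)\to\infty}t\varphi(s)/\ell(s)\Big\}.
\]

\begin{theorem}\label{thm.sharp}
Let $\varphi$ be a real saddle cost function with $\Sigma>0$. Then $0\in\cT$, and on $\cT$ the function $h(t)$ is analytic with $h''(t)>0$. There is a continuous function $C:\cT\to(0,\infty)$ with $C(0)=1$ such that the following hold uniformly for $t$ in compact subsets of $\cT$, where $\alpha=h'(t)$ and $v=h''(t)$.
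\begin{enumerate}[(i)]
\item If $t\ge0$, then
\[
\mu_T\{\varphi\ge\alpha T\}=\frac{C(t)e^{-TI(\alpha)}}{\sqrt{2\pi vT}}\left(\int_0^\infty e^{-ty-y^2/(2vT)}\,dy+O(1)\right).
\]
\item Let $B$ be a bounded interval. If $t$ is positive and bounded away from $0$, we also allow $B=[0,\infty)$. Then
\[
\mu_T\{\varphi-\alpha T\in B\}=\frac{C(t)e^{-TI(\alpha)}}{\sqrt{2\pi vT}}\left(\int_Be^{-ty}\,\lambda_{t,T}(dy)+o(1)\right).
\]
Here $\lambda_{t,T}$ is Lebesgue measure if $\varphi$ is not lattice. Otherwise $\lambda_{t,T}(B)=\lambda_t(B+(\alpha-\kappa)T)$, where $\lambda_t$ is a $\delta$-periodic measure with mass $\delta$ per period.
\end{enumerate}
\end{theorem}

When $\cT=\R$, the values $h'(t)$ fill the interior of $\{I<\infty\}$. We show in Section \ref{sec.proofs} that this is the case for all bounded costs and for each component of the holonomy. We make no claim about prefactors outside $\cT$.

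Besides \cite{CP}, the closest earlier work is Cantrell's local limit theorem \cite{Cantrell} for the number of singularities on prime closed geodesics. That theorem concerns the cost $\varphi\equiv1$ at the central limit scale, and has no rate.

\subsection{Method and ideas behind the proof}
The Poincar\'e series of a translation surface has poles arbitrarily near its critical line, so the usual route to error terms through Dolgopyat estimates is closed \cite[\S1.2]{CP}. Moreover, the abstract hypotheses used in \cite{CP} imply no rate at all (Proposition \ref{prop.norate}). Further information about the lengths is therefore needed.

We obtain it from the saddle connections crossing one cylinder. This family was used in \cite{ColP} and \cite{CP} to prove qualitative non-arithmeticity. We construct integer combinations of its lengths whose size is tiny and nearly prescribed. Finite differences of square roots are a known source of small combinations (see \cite{Stein}), but they are not small enough here. Instead we use an auxiliary rational function, built by the pigeonhole principle as in Siegel's lemma.

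This gives no information about the joint arithmetic of lengths and costs. We avoid needing any by writing the renewal measure of a convex set as the convolution of the renewal measure of the lengths with a signed measure that records entries into and exits from the set.

The other tools are classical. Berry--Esseen bounds for renewal and regenerative processes appear in \cite{Englund,Bolthausen,GP}, and renewal theorems under Diophantine conditions in \cite{Boyer}. We use Lindeberg's replacement method with the self-improving smoothing argument of Bergstr\"om and Sazonov \cite{Sazonov}. Theorem \ref{thm.ldp} is proved by the Ruelle--Lanford superadditivity method, as is done for renewal rewards in \cite{Zamparo}. Theorem \ref{thm.sharp} combines the tilting of Cram\'er and Bahadur--Rao with the compactness argument in Feller's proof of the renewal theorem \cite[Chapter XI]{Feller}. See \cite{Chi} for sharp large deviations when the lengths have a smooth component.

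In outline:
\begin{enumerate}
\item we formulate a Diophantine condition for infinite graphs (Section \ref{sec.graphs});
\item we prove the limit laws for graphs which satisfy it (Section \ref{sec.counting}); and,
\item we verify it for all translation surfaces (Section \ref{sec.surfaces}).
\end{enumerate}

\section{Infinite directed graphs}\label{sec.graphs}
Take a directed graph with a countably infinite vertex set $\cS$, whose elements we call \emph{letters}, and a function $\ell:\cS\to(0,\infty)$. Paths are finite strings of letters which follow the edges. Let $\cP$ be the set of paths whose first letter lies in a fixed non-empty set. All the definitions above make sense in this setting. Write $\|y\|$ for the distance from $y\in\R$ to $\Z$.

\medskip
\noindent\textbf{Assumptions:}
\begin{enumerate}
\item[(G1)] $\sum_se^{-u\ell(s)}<\infty$ for every $u>0$;
\item[(G2)] there is a finite set of possibly empty paths, called \emph{connectors}, such that for all letters $s,s'$ the string $sas'$ is a path for some connector $a$;
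\item[(D)] for every $\epsilon>0$ and every real $b$ with $|b|$ sufficiently large, there is a closed path $q$ with $\ell(q)\le\epsilon\log|b|$ and $\|b\ell(q)\|\ge|b|^{-\epsilon}$.
\end{enumerate}

\begin{theorem}\label{thm.graph}
Theorems \ref{thm.general}, \ref{thm.ldp} and \ref{thm.sharp} hold for every graph satisfying \textnormal{(G1)}, \textnormal{(G2)} and \textnormal{(D)}.
\end{theorem}

The first two assumptions are those of \cite{ColP,CP}. In place of (D), those papers assume only that the lengths of closed paths do not lie in a lattice. That is not enough for a rate, even on a finite graph.

\begin{proposition}\label{prop.norate}
Let $\epsilon(T)\to0$. There is an irrational $\theta\in(1,2)$ with the following property. If the paths are all strings in two letters of lengths $1$ and $\theta$, and $\varphi$ counts the second letter, then $\Delta_T(\varphi)>\epsilon(T)$ for arbitrarily large $T$.
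\end{proposition}

\section{Counting for graphs}\label{sec.counting}
We write $f\lesssim g$ for $f=O(g)$, and $c$ for a small positive constant which may change from line to line.

\subsection{Preliminaries}
Fix a letter $s_*$. A \emph{block} is a closed path which begins with $s_*$ and contains it only once. A \emph{frame} is a path in $\cP$ which contains $s_*$ exactly once. The paths in $\cP$ that contain $s_*$ are obtained, each exactly once, by inserting a string of $n\ge0$ blocks into a frame immediately before its letter $s_*$.

Let $\varphi$ be a real cost with $|\varphi|=O(\ell)$. Let $\eta(u,t)$, $\eta_*(u,t)$ and $W(u,t)$ be the sums of $e^{t\varphi(p)-u\ell(p)}$ over all paths, over paths avoiding $s_*$, and over blocks, respectively. By (G2), $\eta(\cdot,t)$ has abscissa $h(t)$.

\begin{lemma}\label{lem.blocks}
For every $t$ we have $\sum_se^{t\varphi(s)-h(t)\ell(s)}<\infty$. In particular $h>0$ and $0\in\cT$. If $t\in\cT$, then $\eta_*$ and $W$ converge in a neighbourhood of $(h(t),t)$, and $W(h(t),t)=1$.
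\end{lemma}

\begin{proof}
A path $p$ avoiding $s_*$ lies in a path $s_*apa's_*$, where $a,a'$ are connectors. Cutting at the occurrences of $s_*$ nearest to $p$ produces a block $s_*a_1pa_2$, with $a_1,a_2$ in a fixed finite set. Together with the decomposition above, this gives
\[
\eta_*\lesssim W\lesssim1+\eta_*,\qquad \sum_{n\ge1}W^n\le\eta\lesssim(1+\eta_*)^2\sum_{n\ge0}W^n,
\]
locally uniformly in $(u,t)$. Hence $W<1$ for $u>h(t)$. By monotone convergence, $W\le1$ and $\eta_*<\infty$ at $u=h(t)$. This proves the first claim, and $h>0$ follows because $\cS$ is infinite.

Let $z_n$ be the part of $\eta_*$ coming from paths with $n$ letters, so that $z_{n+n'}\le z_nz_{n'}$. If $t\in\cT$, then (G1) shows that $z_1$ converges near $(h(t),t)$, and so every $z_n$ is continuous there. Some $z_n$ is less than $1$ at $(h(t),t)$, and therefore nearby. Thus $\eta_*$ and $W$ converge nearby. If $W(h(t),t)<1$, then $\eta$ would converge for some $u<h(t)$, which is impossible.
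\end{proof}

We treat two cases together.
\begin{enumerate}
\item[(A)] $t=0$ and $\varphi:\cS\to\R^d$ is arbitrary. Implied constants do not depend on $\varphi$.
\item[(B)] $\varphi$ is a fixed real cost with $|\varphi|=O(\ell)$, and $t$ ranges over a compact subset of $\cT$. Implied constants do not depend on $t$.
\end{enumerate}
The weights $e^{t\varphi-h(t)\ell}$ define a probability measure $\Prob$ on blocks $w$ and a non-zero finite measure $\pi$ on frames $\xi$. By Lemma \ref{lem.blocks}, $\ell$ has a uniformly bounded exponential moment under both. Put $L=\ell(w)$ and $m=\E L$.

\begin{lemma}\label{lem.moments}
\begin{enumerate}[(i)]
\item The values of $(\ell,\varphi)$ on blocks and on closed paths generate the same group.
\item There is $c_0>0$ such that
\begin{equation}\label{eq.H}
L\ge c_0,\qquad\E e^{c_0L}\le1/c_0,\qquad\E(1-\cos bL)\ge c_0\min\{b^2,|b|^{-1/10}\}\quad(b\ne0).
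\end{equation}
\item In case \textnormal{(A)}, if $\Psi\ge0$ is increasing and $\Psi(ny)\le n^3\Psi(y)$ for $n\ge1$, then
\[
\E\Psi(|\varphi(w)|)+\int\Psi(|\varphi(\xi)|)\,d\pi\lesssim\sum_s\Psi(|\varphi(s)|)e^{-h\ell(s)}.
\]
Conversely, if $\E|\varphi(w)|^2<\infty$, then $\sum_s|\varphi(s)|^2e^{-h\ell(s)}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ is closed, there are connectors $a,a'$ such that $s_*aqa'$ and $s_*aqqa'$ are strings of blocks. So $(\ell(q),\varphi(q))$ is a signed sum of the values on $O(\ell(q))$ blocks, each of length $O(\ell(q))$. This proves (i).

Applying this to the path given by (D) at $b/2\pi$, we find a block with $\ell(w)\lesssim\epsilon\log|b|$ and $\|b\ell(w)/2\pi\|\gtrsim|b|^{-2\epsilon}$. Also $\Prob(w)\ge e^{-K\ell(w)}$ for all blocks, for some constant $K$. Taking $\epsilon$ small, the function $\sum_we^{-K\ell(w)}(1-\cos b\ell(w))$ is $\gtrsim|b|^{-1/10}$ for large $|b|$. It is continuous, and it is $\gtrsim b^2$ near $0$. It has no zero $b\ne0$, since it would then vanish at all multiples of $b$. This proves (ii).

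A block or frame $s_1\cdots s_n$ satisfies $\Psi(|\varphi(s_1\cdots s_n)|)\le n^3\sum_i\Psi(|\varphi(s_i)|)$. Deleting $s_i$ and $s_*$ leaves at most three paths avoiding $s_*$, and $n^3\lesssim e^{c\ell'}$ where $\ell'$ is their total length. Since $\eta_*(h-c,0)<\infty$, the inequality in (iii) follows. For the converse, use the blocks $s_*a_1sa_2$ from the previous proof.
\end{proof}

When $\E|\varphi(w)|^2<\infty$, we define
\[
\Lambda_t=\E\varphi(w)/m,\qquad Y=\varphi(w)-\Lambda_tL,\qquad\Sigma_t=\operatorname{Cov}(Y)/m,
\]
and we set $\Lambda=\Lambda_0$, $\Sigma=\Sigma_0$. Lemma \ref{lem.moments}(i) shows that $\Sigma_t$ is singular exactly under the condition in Theorem \ref{thm.general}. In case (B), the implicit function theorem applied to $W(h(t),t)=1$ shows that $h(t)$ is analytic, with $h'(t)=\Lambda_t$ and $h''(t)=\Sigma_t$.

Let $(S_n,Z_n)$ be the sum of $n$ independent copies of $(L,Y)$. Define the renewal measures
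\[
\cU=\sum_{n\ge0}\Prob\big((S_n,Z_n)\in\cdot\big),\qquad U=\sum_{n\ge0}\Prob(S_n\in\cdot).
\]
For bounded $f$, the decomposition into a frame and blocks gives
\begin{multline}\label{eq.count}
e^{-h(t)T}\sum_{p\in\cP(T)}e^{t\varphi(p)}f(\varphi(p)-\Lambda_tT)\\
=\iint_{u>0}e^{-h(t)u}f(z+y_\xi-\Lambda_tu)\,\cU(dr,dz)\,\pi(d\xi)+O(e^{-cT}\sup|f|),
\end{multline}
where $u=T-\ell(\xi)-r$ and $y_\xi=\varphi(\xi)-\Lambda_t\ell(\xi)$. The error comes from paths avoiding $s_*$, whose total weight is at most $e^{-cT}\eta_*(h(t)-c,t)$.

\subsection{Renewal estimates}
In this subsection implied constants depend only on $c_0$ and $d$. Note that $U([a-1,a])\le1+1/c_0$ for all $a$.

\begin{lemma}\label{lem.renewal}
For $a\ge0$ and every interval $J\subset[a-1,a]$ we have $U(J)=|J|/m+O((1+a)^{-2})$.
\end{lemma}

\begin{proof}
We may assume $a\ge3$. The Laplace transform of $U(dr)-dr/m$ on $[0,\infty)$ is
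\[
V(z)=\frac1{1-\E e^{-zL}}-\frac1{mz}.
\]
It is analytic and bounded on a disc about $0$ whose radius depends only on $c_0$. For $\operatorname{Re}z\ge0$ we have
\[
\operatorname{Re}(1-\E e^{-zL})\ge\max\big\{\tfrac12\E(1-\cos(L\operatorname{Im}z)),\ 1-e^{-c_0\operatorname{Re}z}\big\}.
\]
By \eqref{eq.H}, $V$ is therefore continuous and $O((1+|z|)^{1/10})$ on this half-plane, and the first four derivatives of $V(ib)$ are $O((1+|b|)^{1/2})$.

Let $g$ be a trapezoidal function supported in $[-2,2]$, of height $1$ and with slopes $\pm a^2$. The function $\hat g(b)=\int g(r)e^{ibr}dr$ and its first four derivatives are $O(a^2(1+|b|)^{-2})$. We invert the Laplace transform, move to the imaginary axis and integrate by parts four times. This gives
\[
\int g(r-a)\Big(U(dr)-\frac{dr}m\Big)=\frac1{2\pi}\int e^{iba}\hat g(b)V(ib)\,db=O(a^{-2}).
\]
The indicator of $J-a$ lies between two such functions (the lower one possibly zero) whose integrals differ by $O(a^{-2})$.
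\end{proof}

Write $\gamma_a$ both for $N(0,a\,\mathrm{Id})$ and for its density. From now on $\Psi(y)=y^2\min\{y,\sqrt T\}$. We use Sazonov's smoothing inequality (\cite{Sazonov}; see also \cite[\S3 and \S11]{BR}): for every probability measure $F$ on $\R^d$ and all $a,\tau>0$,
\begin{equation}\label{eq.smooth}
\sup_B|F(B)-\gamma_a(B)|\lesssim\sup_B|F*\gamma_\tau(B)-\gamma_{a+\tau}(B)|+\sqrt{\tau/a},
\end{equation}
where the suprema are over convex sets.

\begin{proposition}\label{prop.be}
Suppose that \eqref{eq.H} holds, that $\E Y=0$ and that $\operatorname{Cov}(Y)=m\,\mathrm{Id}$. Put $\beta=1+\E\Psi(|Y|)$. For $1\le a\le T$, every interval $J\subset[a-1,a]$ and every convex set $B$,
\[
\cU(J\times B)=\frac{|J|}m\gamma_a(B)+O(\beta/\sqrt a).
\]
\end{proposition}

\begin{proof}
Let $N(a)=\max\{n:S_n\le a\}$, let $F_a$ be the law of $Z_{N(a)}$, and put
\[
D=\sup_{0<a\le T}\ \sup_{B\text{ convex}}\sqrt a\,|F_a(B)-\gamma_a(B)|\le\sqrt T.
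\]
We first prove the estimate with $1+D$ in place of $\beta$. We then use it to show that $D\lesssim\beta$.

\smallskip
\noindent\textit{Step 1: entries and exits.} If $S_n\in(a-c_0,a]$, then $n=N(a)$. Hence
\begin{equation}\label{eq.dom}
\cU((a-c_0,a]\times\cdot\,)\le F_a.
\end{equation}
The set $B\triangle(B-y)$ meets each line parallel to $y$ in length at most $2|y|$, so its $\gamma_a$-measure is at most $|y|/\sqrt a$. Its indicator is $1_B+1_{B-y}-2\cdot1_{B\cap(B-y)}$, so its $F_a$-measure is at most $(|y|+4D)/\sqrt a$. By \eqref{eq.dom}, and trivially when $a\le2$,
\begin{equation}\label{eq.anti}
\cU\big([a-1,a]\times(B\triangle(B-y))\big)\lesssim\frac{1+D+|y|}{\sqrt{1+a}}\qquad(0\le a\le T).
\end{equation}

Let $\nu$ be the law of $L$. Put $\cU_B=\cU(\cdot\times B)$ and $\chi=\cU_B-\nu*\cU_B$. Then
\[
\cU_B=U*\chi,\qquad\chi([0,a])=F_a(B),\qquad
\chi=1_B(0)\delta_0+\sum_{n\ge0}\E\big[(1_B(Z_{n+1})-1_B(Z_n))\delta_{S_{n+1}}\big].
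\]
In the last sum, condition on the $(n+1)$st increment $(L,Y)$ and apply \eqref{eq.anti} at $a-L$. Since $1+a\le(1+L)(1+a-L)$ for $L\le a$, we obtain
\[
|\chi|([a-1,a])\lesssim\frac{\E[(1+D+|Y|)\sqrt{1+L}]}{\sqrt{1+a}}\lesssim\frac{1+D}{\sqrt{1+a}}\qquad(0\le a\le T).
\]
Lemma \ref{lem.renewal} now gives
\[
\cU_B(J)=\int_{[0,a]}U(J-r)\,\chi(dr)=\frac{|J|}mF_a(B)+O\bigg(\sum_{0\le j\le a}\frac{1+D}{(1+j)^2\sqrt{1+a-j}}\bigg).
\]
Therefore
\begin{equation}\label{eq.step1}
\cU(J\times B)=\frac{|J|}m\gamma_a(B)+O\Big(\frac{1+D}{\sqrt a}\Big)\qquad(1\le a\le T).
\end{equation}

\smallskip
\noindent\textit{Step 2: replacing one increment.} For $\tau\ge1$ and $u\ge0$, define a random function on $\R^d$ and its mean by
\[
k_u=\begin{cases}\gamma_{\tau+u-L}(\cdot-Y)-\gamma_{\tau+u}&\text{if }L\le u,\\ \gamma_\tau-\gamma_{\tau+u}&\text{if }L>u,\end{cases}
\qquad\quad G^\tau_u=\E k_u.
\]
We identify these densities with signed measures. Note that $G_u^\tau*\gamma_a=G_u^{\tau+a}$. For an integer $j\ge0$ and a family of functions $g_u$, put
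\[
[g]_j=\int_{\R^d}\big(|g_j(y)|+\operatorname{var}_{u\in[j,j+1]}g_u(y)\big)\,dy,
\]
where $\operatorname{var}$ denotes total variation. We claim that
\begin{equation}\label{eq.kernel}
[G^\tau]_j\lesssim\beta(\tau+j)^{-3/2}+\tau^{-1/2}e^{-cj}\qquad\text{if }\tau+j\le2T.
\end{equation}

Write $\theta=\tau+u$ and
\[
l_u=-L\,\partial_\theta\gamma_\theta-(Y\cdot\nabla)\gamma_\theta+\tfrac12(Y\cdot\nabla)^2\gamma_\theta.
\]
The heat equation gives $\E l_u=0$, so $[G^\tau]_j\le\E[k-l]_j$. We use the bounds $\|\partial_\theta^i\nabla^n\gamma_\theta\|_{L^1}\lesssim\theta^{-i-n/2}$.

If $L\le j/2$, then $\theta-L\ge\theta/2$ for $u\in[j,j+1]$, and Taylor's theorem gives
\begin{align*}
\|k_u-l_u\|_{L^1}&\lesssim\frac{L^2}{\theta^2}+\frac{L|Y|}{\theta^{3/2}}+\min\Big\{\frac{|Y|^3}{\theta^{3/2}},\frac{|Y|^2}\theta\Big\}\\
&\lesssim\theta^{-3/2}\big(L^2+L|Y|+\Psi(|Y|)\big).
\end{align*}
The same calculation with $\partial_\theta\gamma_\theta$ in place of $\gamma_\theta$ gives the same bound for $\partial_u(k_u-l_u)$.

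If $L>j/2$, we bound $k$ and $l$ separately. The family $k_u$ is smooth apart from the jump $\gamma_\tau(\cdot-Y)-\gamma_\tau$ at $u=L$, so $[k]_j\lesssim\tau^{-1/2}(1+L+|Y|)$. Since $|Y|^2/\theta\lesssim\theta^{-3/2}\Psi(|Y|)+\theta^{-1/2}|Y|$, we also have
\[
[l]_j\lesssim(\tau+j)^{-3/2}\Psi(|Y|)+\tau^{-1/2}(L+|Y|).
\]
Finally $\E[1+L+|Y|;L>j/2]\lesssim e^{-cj}$ by the Cauchy--Schwarz inequality. This proves \eqref{eq.kernel}.

\smallskip
\noindent\textit{Step 3: closing the estimate.} Let $2\le a\le T$ and $1\le\tau\le T$. Consider the sequence of functions $\gamma_{\tau+a-S_n}(\cdot-Z_n)$ for $0\le n\le N(a)$, followed by $\gamma_\tau(\cdot-Z_{N(a)})$. Summing its increments and taking expectations gives
\[
F_a*\gamma_\tau(B)-\gamma_{a+\tau}(B)=\int_{\R^d}\int_{[0,a]}G^\tau_{a-r}(y)\,\cU_{B-y}(dr)\,dy.
\]
Split the inner integral according to $a-r\in[j,j+1)$. By \eqref{eq.kernel}, the terms with $j>a/2$ contribute $O(\beta/\sqrt a)$ in total. For $j\le a/2$ we integrate by parts in $r$ and use \eqref{eq.step1} at $a-j$, for the convex sets $B-y$. The $j$th term is then
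\[
\frac1m\int_j^{j+1}G_u^{\tau+a-j}(B)\,du+O\Big([G^\tau]_j\frac{1+D}{\sqrt a}\Big).
\]
By \eqref{eq.kernel}, the integral is $O(\beta a^{-3/2}+a^{-1/2}e^{-cj})$, and $\sum_{j\le a/2}[G^\tau]_j\lesssim\beta/\sqrt\tau$. We sum over $j$ and apply \eqref{eq.smooth}. The range $a<2$ is trivial, so
\[
D\le K\big(\beta+\sqrt\tau+(1+D)\beta/\sqrt\tau\big)
\]
for some $K=K(c_0,d)\ge1$. If $2K\beta\le\sqrt T$, the choice $\sqrt\tau=2K\beta$ gives $D\lesssim\beta$. Otherwise $D\le\sqrt T<2K\beta$. The proposition follows from \eqref{eq.step1}.
\end{proof}

\subsection{Central limit theorems}
Put $C_0(t)=|\pi|/(mh(t))$, where $|\pi|$ is the mass of $\pi$. Lemma \ref{lem.renewal} and \eqref{eq.count} with $f=1$ recover the asymptotic $\#\cP(T)\sim C_0(0)e^{hT}$ of \cite{ColP,CP}.

\begin{proposition}\label{prop.count}
Suppose that $\Sigma_t$ exists and is invertible. For every convex set $B$,
\[
e^{-h(t)T}\sum_{p\in\cP(T)}e^{t\varphi(p)}1_B(\varphi(p)-\Lambda_tT)=C_0(t)\,N(0,T\Sigma_t)(B)+O(\beta'/\sqrt T),
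\]
where $\beta'=1+\sum_s\Psi(|\Sigma^{-1/2}\varphi(s)|)e^{-h\ell(s)}$ in case \textnormal{(A)}, and $\beta'=1$ in case \textnormal{(B)}.
\end{proposition}

\begin{proof}
After a linear change of coordinates we have $\Sigma_t=\mathrm{Id}$. We may assume $T\ge2$. First we note that
\begin{equation}\label{eq.beta}
\beta+|\Lambda_t|+\int|y_\xi|\,d\pi\lesssim\beta'.
\end{equation}
This is clear in case (B). In case (A), $\Psi$ is comparable to the convex function $\int_0^y\Psi(r)\,dr/r$, so Jensen's inequality gives $\Psi(|\Lambda|)\lesssim\E\Psi(|\varphi(w)|)$. Also $\Psi(|Y|)\lesssim\Psi(|\varphi(w)|)+(1+L)^3\Psi(|\Lambda|)$ and $y\le1+\Psi(y)$. So \eqref{eq.beta} follows from Lemma \ref{lem.moments}(iii).

In \eqref{eq.count}, fix $\xi$ and restrict to $u\in(j,j+1]$. The pairs with $\ell(\xi)+j>T/2$ contribute $O(e^{-cT})$ in total. For the others put $a=T-\ell(\xi)-j$. Let $B^-$ and $B^+$ be the intersection and the union of the sets $B-y_\xi+\Lambda_tu$ over $0\le u\le j+1$. Both are convex, and $B^+\setminus B^-$ meets each line parallel to $\Lambda_t$ in length at most $2(j+1)|\Lambda_t|$. Hence
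\[
|\gamma_a(B^\pm)-\gamma_T(B)|\lesssim R/\sqrt T,\qquad R=|y_\xi|+\ell(\xi)+(j+1)(1+|\Lambda_t|).
\]
Apply Proposition \ref{prop.be} to $B^\pm$ and integrate by parts. The pair $(\xi,j)$ contributes
\[
\frac{\gamma_T(B)}m\int_j^{j+1}e^{-h(t)u}\,du+O\big(e^{-h(t)j}(\beta+R)/\sqrt T\big).
\]
Now sum over $j$, integrate over $\xi$ and use \eqref{eq.beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general} for graphs]
Assume (i). Then $\Sigma$ exists by Lemma \ref{lem.moments}, and we have already seen when it is singular. If it is invertible, Proposition \ref{prop.count} for $B$ and for $\R^d$ gives \eqref{eq.main}. The right side of \eqref{eq.main} tends to $0$ by dominated convergence. For (ii) it suffices, by the Cram\'er--Wold device, to treat $d=1$. Only the case $\Sigma=0$ remains. Then $Y=0$, and \eqref{eq.count} shows that $\varphi(p)-\Lambda T$ is tight. So (i) implies (ii), which clearly implies (iii).

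Assume (iii), and put $\phi=\varphi-\Lambda\ell$ with the $\Lambda$ given there. Since $T-\ell(p)$ is tight, so is $\phi(p)/\sqrt T$. Given $0<\epsilon<1/2$, choose $R$ with $\mu_T\{|\phi|>R\sqrt T\}<\epsilon$ for all large $T$. Let $n=\lfloor T/(3m)\rfloor$. Consider a string of $n$ blocks with length $S_n\le T/2$ and $|\phi(w_1\cdots w_n)|>2R\sqrt T$. At least $\frac13C_0(0)e^{h(T-S_n)}$ paths in $\cP(T-S_n)$ contain $s_*$ and have $|\phi|\le R\sqrt T$. Inserting the string before their first $s_*$ gives paths in $\cP(T)$ with $|\phi|>R\sqrt T$, and different choices give different paths. Thus, for large $T$,
\[
\Prob\big(|\phi(w_1\cdots w_n)|>2R\sqrt T,\ S_n\le T/2\big)\le4\epsilon.
\]
By the law of large numbers for $S_n$, the sums $\phi(w_1\cdots w_n)/\sqrt n$ are tight. For independent, identically distributed summands this forces a finite second moment \cite[\S10.1]{LT}. Hence $\E|\varphi(w)|^2<\infty$, and Lemma \ref{lem.moments}(iii) gives (i).

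It remains to treat prime closed paths. Proper powers and closed paths avoiding $s_*$ number $O(e^{(h-c)T})$. A prime cyclic path with $n\ge1$ visits to $s_*$ comes from exactly $n$ strings of $n$ blocks. So the sum of $1_B(\varphi-\Lambda T)$ over prime cyclic paths, multiplied by $Te^{-hT}/m$, equals
\[
\sum_{n\ge1}\frac T{mn}\,\E\big[e^{-h(T-S_n)}1_B(Z_n-\Lambda(T-S_n));\,S_n<T\big]+O(e^{-cT}).
\]
As in \eqref{eq.dom}, replacing $T/(mn)$ by $1$ changes this by at most
\[
\sum_{0\le j\le T/c_0}e^{-hc_0j}\,\E\Big[\Big|\frac T{mN(T-c_0j)}-1\Big|;\,N(T-c_0j)\ge1\Big].
\]
This is $O(T^{-1/2})$, by the standard bounds $\E|N(a)-a/m|\lesssim\sqrt a$ and $\Prob(N(a)<a/(2m))\lesssim e^{-ca}$. What is left is the right side of \eqref{eq.count} with a single empty frame, and the proof of Proposition \ref{prop.count} applies to it.
\end{proof}

\subsection{Large deviations}
\begin{proof}[Proof of Theorem \ref{thm.ldp} for graphs]
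Let $M_T(\alpha,r)$ be the number of $p\in\cP(T)$ with $|\varphi(p)/T-\alpha|<r$. Let $K_1$ bound the lengths of the connectors. Use connectors to join $n=\lfloor T/(T_0+K_1)\rfloor$ paths counted by $M_{T_0}(\alpha,r)$. If $T_0$ and $T/T_0$ are large, the result is counted by $M_T(\alpha,2r)$. It arises in at most $(KT_0)^n$ ways, for a constant $K$, because the pieces are determined by their numbers of letters. Letting $T\to\infty$ and then $T_0\to\infty$ gives
\[
\liminf_{T\to\infty}\frac1T\log M_T(\alpha,2r)\ge\limsup_{T\to\infty}\frac1T\log M_T(\alpha,r).
\]
So the lower and upper growth rates have a common limit $H(\alpha)$ as $r\to0$. Our laws are supported in a fixed compact set, so they satisfy the large deviation principle with good rate function $h-H$ \cite[Theorem 4.1.11]{DZ}.

Joining two paths gives, for large $T$,
\[
M_{2T+K_1}\big(\tfrac{\alpha+\alpha'}2,2r\big)\ge M_T(\alpha,r)M_T(\alpha',r)/(KT).
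\]
Thus the rate function is midpoint convex, and it is convex by lower semicontinuity. By \cite[Theorem 4.5.10]{DZ} it is the Legendre transform of $\lim_TT^{-1}\log\int e^{\langle t,\varphi\rangle}d\mu_T$. The formula for the abscissa of a Dirichlet series with positive terms shows that this limit is $\max\{h(t),0\}-h$.
\end{proof}

We now work in case (B) with $\Sigma>0$, and write $\alpha=h'(t)$ and $v=h''(t)$. Let $G\subset\R^2$ be the closed group generated by the values of $(\ell,\varphi)$ on closed paths. It is not contained in a line, as $\Sigma>0$. Suppose that it were a lattice, with basis $(r_1,y_1),(r_2,y_2)$. Then every closed path would have $\ell(q)=n_1r_1+n_2r_2$ with integers $n_i=O(\ell(q))$. Dirichlet's theorem gives arbitrarily large $b$ with $\|br_i\|\le b^{-1/2}$ for $i=1,2$, contradicting (D). Condition (D) also excludes $G=r\Z\times\R$.

Hence $G=\R^2$ if $\varphi$ is not lattice, and $G=\{(r,y):y-\kappa r\in\delta\Z\}$ if it is. Let $\lambda_G$ be the Haar measure $dr\,dy$ in the first case. In the second, let it be $\delta\,dr$ on each line of $G$. Let $\cV$ be the image of $\cU$ under $(r,z)\mapsto(r,z+\alpha r)$. This is the renewal measure of $(\ell(w),\varphi(w))$, and it is carried by $G$. Proposition \ref{prop.be} gives
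\begin{equation}\label{eq.square}
\cV([a-1,a]\times[y,y+1])\lesssim(1+a)^{-1/2}\qquad(a\ge0,\ y\in\R).
\end{equation}

\begin{lemma}\label{lem.local}
As $T\to\infty$ we have $m\sqrt{2\pi vT}\,\cV(Q)-\lambda_G(Q)\to0$, uniformly in $t$ and over products of intervals $Q$ contained in a ball of fixed radius about $(T,\alpha T)$.
\end{lemma}

\begin{proof}
Take sequences $T\to\infty$ and $t\to t_\infty$, and points $g_T\in G$ at bounded distance from $(T,\alpha T)$. By \eqref{eq.square}, along a subsequence the measures $m\sqrt{2\pi vT}\,\cV(g_T+\cdot)$ converge vaguely to a measure $\cV_\infty$ on $G$, which is uniformly bounded on unit squares.

Let $f$ be continuous and compactly supported, and put $f^*(g)=\int f(g+\cdot)\,d\cV_\infty$. This function is bounded and uniformly continuous. The renewal equation for $\cV$ passes to the limit, because \eqref{eq.square} bounds the term belonging to a block $w$ by $O(\sqrt{1+\ell(w)})$. It gives
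\[
f^*(g)=\E f^*\big(g+(\ell(w),\varphi(w))\big),
\]
with the expectation taken at $t_\infty$. By the Choquet--Deny theorem \cite{CD}, such a function is invariant under the closed group generated by the steps. This group is $G$, by Lemma \ref{lem.moments}(i). So $\cV_\infty$ is a multiple of $\lambda_G$.

By Proposition \ref{prop.be}, $\cV_\infty$ gives mass $2R+O(1)$ to $\{0\le r\le1,\ |y-h'(t_\infty)r|\le R\}$, with an error independent of $R$. So does $\lambda_G$, and hence $\cV_\infty=\lambda_G$. Finally, this vague convergence is uniform over rectangles in a bounded set. Indeed, they meet boundedly many components of $G$, each in a rectangle or an interval, and $\lambda_G$ has a density on each component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp} for graphs]
The claims about $h(t)$ were proved above. Put $C(t)=C_0(t)/C_0(0)$. By convexity, $I(\alpha)=h+t\alpha-h(t)$. Let $f(y)=e^{-ty}1_B(y)$. The number of $p\in\cP(T)$ with $\varphi(p)-\alpha T\in B$ is $e^{(h-I(\alpha))T}$ times the left side of \eqref{eq.count}. Also $\#\cP(T)=C_0(0)e^{hT}(1+O(T^{-1/2}))$.

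If $B=[0,\infty)$ and $t\ge0$, then $f$ is an average of indicators of intervals. So (i) follows from Proposition \ref{prop.count}.

For (ii), write the integral in \eqref{eq.count} as
\[
\iint_{u>0}e^{-h(t)u}f(y+\varphi(\xi)-\alpha T)\,\cV(dr,dy)\,\pi(d\xi).
\]
By \eqref{eq.square}, restricting $\ell(\xi)$, $u$ and the argument of $f$ to a large bounded range changes this by an arbitrarily small multiple of $T^{-1/2}$. On that range, Lemma \ref{lem.local} allows us to replace $\cV$ by $\lambda_G/(m\sqrt{2\pi vT})$. This gives (ii). In the lattice case, $\lambda_t$ is the average of $\delta$ times the counting measure on $\varphi(\xi)-\kappa\ell(\xi)-\kappa u+\delta\Z$, with respect to the probability measure $|\pi|^{-1}\pi(d\xi)\,h(t)e^{-h(t)u}du$.
\end{proof}

This completes the proof of Theorem \ref{thm.graph}.

\subsection{Graphs with no rate of convergence}
\begin{proof}[Proof of Proposition \ref{prop.norate}]
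Here $e^{-h}+e^{-h\theta}=1$, and $\Lambda$ and $\Sigma>0$ are continuous in $\theta$. Let $T$ be an integer. For $1\le j<T/\theta$, the number of paths with $\ell<T$ and $\varphi=j$ is $\binom{\lceil T-\theta j\rceil+j}{j+1}$. Write $j=\Lambda T+y\sqrt T$. By the de Moivre--Laplace theorem, this number is asymptotic to a factor independent of $j$ times
\[
\exp\big(-y^2/(2\Sigma)+h\{\theta j\}\big),
\]
uniformly for $|y|\le1$ and $\theta\in[1,2]$. Braces denote the fractional part.

Fix a reduced fraction $a/q\in(1,2)$, and take $\theta_T=a/q+1/(q\sqrt T)$ with $T$ not a square. Pass to a subsequence along which $\Lambda\sqrt T\to y_0$ modulo $1$. Averaging over $q$ consecutive values of $j$, we see that the law of $y$, conditioned on $|y|\le1$, converges to the law with density proportional to $\exp(-y^2/(2\Sigma)+h\{y+y_0\}/q)$. This is not a conditioned Gaussian law. Hence $\Delta_T>\epsilon(T)$ at $\theta_T$ for all large $T$ in the subsequence.

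For fixed $T$, $\Delta_T$ is continuous in $\theta$ at irrational points. So for each $n$, the set of $\theta$ with $\Delta_T>\epsilon(T)$ for some $T>n$ contains a dense open subset of $(1,2)$. Baire's theorem gives an irrational point in all of these sets.
\end{proof}

\section{Translation surfaces}\label{sec.surfaces}
We apply Theorem \ref{thm.graph} to the graph whose letters are the saddle connections, with an edge from $s$ to $s'$ when $ss'$ is a local geodesic. Assumption (G1) follows from Masur's quadratic upper bound \cite{Masur90}. By a result of Dankwart \cite{Dankwart}, recorded as (T2) in \cite[\S4]{CP}, any $s$ and $s'$ are the first and last letters of a path of length at most $\ell(s)+\ell(s')+O(1)$. This gives (G2) when $s\neq s'$. When $s=s'$, we pass through one of two fixed letters. For (D) we need the following result, which is proved in Section \ref{sec.forms}.

\begin{proposition}\label{prop.forms}
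Let $f(k)=\sqrt{(k-a)^2+H^2}$, where $0\le a<1$ and $H>0$, and let $A\ge6$. For every sufficiently large integer $K$ there are integers $m_k$, $3K\le k\le5K$, such that
\[
\sum_km_k=0,\qquad\sum_k|m_k|\le e^{20K},\qquad e^{-(A+11)K}\le\Big|\sum_km_kf(k)\Big|\le e^{-(A-1)K}.
\]
\end{proposition}

The point is that the numbers $20$ and $11$ do not depend on $A$.

\subsection{Proof of main results}\label{sec.proofs}
\begin{proposition}\label{prop.D}
Every translation surface with a singularity satisfies \textnormal{(D)}.
\end{proposition}

\begin{proof}
The surface contains a maximal flat cylinder \cite{Masur86}, of circumference $w$, say. Choose a singular point on each of its boundary circles. The straight segments joining them inside the cylinder are saddle connections $s_k$, $k\in\Z$, of lengths $wf(k)$, with $f$ as above.

The initial directions of the $s_k$ lie in an arc of length $\pi$. The cone angle is at least $4\pi$, so the directions at distance at least $\pi$ from that whole arc contain a closed arc of length $\pi$. This arc contains the direction of a saddle connection, since the surface can be triangulated by saddle connections. The same is true at the terminal point. Hence there are $s_-,s_+$ such that $s_-s_ks_+$ is a path for every $k$. Adding one fixed connector gives closed paths $q_k$ with $\ell(q_k)=\ell_0+wf(k)$.

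Fix $A\ge6$. For large $|b|$, put $K=\lceil\log(2w|b|)/(A-1)\rceil$ and take $m_k$ from Proposition \ref{prop.forms}. The term $\ell_0$ cancels, and so
\[
e^{-13K}\le\Big|b\sum_km_k\ell(q_k)\Big|\le\frac12.
\]
It follows that $\sum_k|m_k|\,\|b\ell(q_k)\|\ge e^{-13K}$. Thus some $q_k$ has $\|b\ell(q_k)\|\ge e^{-33K}$ and $\ell(q_k)\le6wK$. Taking $A$ large in terms of $\epsilon$ and $w$ gives (D).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.cost}--\ref{thm.sharp}]
The last three theorems follow from Theorem \ref{thm.graph} and Proposition \ref{prop.D}. The upper bound in Theorem \ref{thm.cost} follows from \eqref{eq.main} and (G1). If $\varphi\equiv1$, then $\Sigma>0$ by (D). The open interval between two consecutive integers near $\Lambda T$ contains no value of $\varphi$, but its $N(\Lambda T,\Sigma T)$-measure is asymptotic to $(2\pi\Sigma T)^{-1/2}$. This gives the lower bound.
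\end{proof}

We next check the two cases of $\cT=\R$ mentioned in the introduction. If $\varphi$ is bounded, the first claim of Lemma \ref{lem.blocks} forces $h(t)>0$ for all $t$, as required.

Let $\varphi(s)=\operatorname{Re}\int_s\omega$; other components are obtained by rotating $\omega$. The length of the shortest saddle connection is bounded in terms of the area. Applying this to area-preserving linear images of $X$, we find $K$ with the following property. For every direction $\theta$ and every $R\ge1$, some saddle connection has components at most $KR$ along $\theta$ and at most $K/R$ across it. Take $\theta=2K/(R\min_\cS\ell)$ and let $R\to\infty$. The resulting saddle connections are not horizontal, their slopes tend to $0$, and their imaginary parts are bounded. So $\ell(s)-|\varphi(s)|$ is bounded on an infinite set of saddle connections, which we may orient either way. Lemma \ref{lem.blocks} now forces $h(t)>|t|$ for all $t$, and hence $\cT=\R$.

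\begin{remark}
The total angle change studied in \cite{CP} depends on pairs of consecutive saddle connections. It is $O(\ell)$, and it is still additive over frames and blocks, because each block is followed by $s_*$. Thus \eqref{eq.count} and the proof of Proposition \ref{prop.count} apply, and its central limit theorem also has error $O(T^{-1/2})$.
\end{remark}

\subsection{Linear forms in the lengths}\label{sec.forms}
\begin{proof}[Proof of Proposition \ref{prop.forms}]
Let $\sigma$ be the probability measure $\frac2{\pi H^2}\sqrt{H^2-y^2}\,dy$ on the segment $\Gamma=\{a+iy:|y|\le H\}$. The formula for the Stieltjes transform of the semicircle law gives
\begin{equation}\label{eq.stieltjes}
f(k)=k-a+\frac{H^2}2\int_\Gamma\frac{d\sigma(z)}{k-z}\qquad(k>a).
\end{equation}
We look for a rational function with integer poles and residues whose integral against $\sigma$ has the required size. Throughout, $K$ is large in terms of $A$ and $H$. Put
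\[
D=\lceil18K/\log K\rceil,\qquad J=\lceil2(A+2)K/\log K\rceil.
\]

\smallskip
\noindent\textit{Step 1: an auxiliary function.} There are integers $a_k$, $4K<k\le5K$, not all zero, with $|a_k|\le e^K$ and
\begin{equation}\label{eq.siegel}
\sum_ka_kk^r=0\quad(0\le r\le D+1),\qquad K^{r/2}\Big|\sum_ka_kk^{-r-1}\Big|\le e^{-(A+1)K}\quad(0\le r<J).
\end{equation}
Indeed, there are at least $e^{K^2}$ integer vectors with entries in $[0,e^K]$. On them, each form of the first kind takes $e^{O(K)}$ values. Whenever $|a_k|\le e^K$ we have
\begin{equation}\label{eq.trivial}
K^{r/2}\Big|\sum_ka_kk^{-r-1}\Big|\le e^KK^{-r/2}\qquad(r\ge0),
\end{equation}
so the range of each form of the second kind is covered by $e^{O(AK)}$ intervals of length $e^{-(A+1)K}$. This divides the vectors into $e^{O(A^2K^2/\log K)}$ classes. We subtract two vectors in the same class.

Let $R(z)=\sum_ka_k/(k-z)$ and $M(\rho)=\max_{|z|\le\rho}|R(z)|$. Expanding at $0$ and using \eqref{eq.siegel} and \eqref{eq.trivial}, we obtain
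\[
M(\sqrt K)\le(J+2)e^{-(A+1)K}\le e^{-AK}.
\]

\smallskip
\noindent\textit{Step 2: choosing a radius.} Write $R=P/Q$ with $Q(z)=\prod_k(k-z)$ and $\deg P<K$. Then
\begin{equation}\label{eq.Q}
(3K)^K\le|Q(z)|\le(6K)^K\qquad(|z|\le K).
\end{equation}
If $a_k\ne0$, then $|P(k)|\ge\prod_{k'\ne k}|k'-k|\ge(K-1)!/2^{K-1}\ge(K/6)^K$. The maximum principle for $P(z)/z^K$ on $|z|\ge K$ gives $|P(k)|\le5^K\max_{|z|=K}|P(z)|$. Hence $M(K)\ge180^{-K}\ge e^{-AK}$. By continuity there is $\rho\in[\sqrt K,K]$ with $M(\rho)=e^{-AK}$.

\smallskip
\noindent\textit{Step 3: choosing a translate.} Let $n=\lfloor\rho/2\rfloor$, so that $|z+j|\le\rho$ for $z\in\Gamma$ and $1\le j\le n$. We claim that, for every $\zeta\in\mathbb C$,
\begin{equation}\label{eq.average}
\frac1n\sum_{j=1}^n\int\log|z+j-\zeta|\,d\sigma(z)\ge\log(\rho+|\zeta|)-4.
\end{equation}
If $|\zeta|\ge2\rho$, this holds because $|z+j-\zeta|\ge(\rho+|\zeta|)/3$. Otherwise, order the $j$ by increasing $|a+j-\operatorname{Re}\zeta|$. For the first one, the integral is at least $\int\log|\operatorname{Im}(z-\zeta)|\,d\sigma$, which is bounded below in terms of $H$ since $\sigma$ has bounded density. For the $(r+1)$st we have $|z+j-\zeta|\ge r/2$. So the average is at least
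\[
\frac1n\log\frac{(n-1)!}{2^{n-1}}-o(1)=\log(3\rho)-\log(12e)-o(1).
\]
As $\log(12e)<4$, the claim follows.

Sum \eqref{eq.average} over the zeros of $P$. For some $j\in\{1,\ldots,n\}$ we get
\[
\int\log|P(z+j)|\,d\sigma\ge\log\max_{|z|\le\rho}|P(z)|-4K.
\]
Put $g(z)=e^{AK}R(z+j)$. By \eqref{eq.Q} we have $\int\log|g|\,d\sigma\ge-5K$. Jensen's inequality and the choice of $\rho$ give
\[
\|g\|_{L^2(\sigma)}\ge e^{-5K},\qquad|g(z)|\le1\quad\text{for }|z|\le\sqrt K/2.
\]

\smallskip
\noindent\textit{Step 4: choosing a moment.} The Taylor coefficients of $g$ satisfy $|g_r|\le(2/\sqrt K)^r$. Hence the polynomial $q(z)=\sum_{r\le D}g_rz^r$ satisfies $|g-q|\le K^{-D/3}\le e^{-6K}$ on $\Gamma$, and
\[
\Big|\int g\bar q\,d\sigma\Big|\ge\|g\|_{L^2(\sigma)}\big(\|g\|_{L^2(\sigma)}-e^{-6K}\big)\ge\tfrac12e^{-10K}.
\]
On $\Gamma$ we have $\bar z=2a-z$. So $\bar q$ agrees on $\Gamma$ with a polynomial in $z$ of degree at most $D$, and the absolute values of its coefficients sum to at most $\sum_r(6/\sqrt K)^r\le2$. Therefore, for some $0\le r\le D$,
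\begin{equation}\label{eq.moment}
\tfrac14e^{-10K}\le\Big|\int z^rg(z)\,d\sigma\Big|\le(1+H)^D=e^{o(K)}.
\end{equation}

Define $m_k=a_{k+j}k^r$ when $4K<k+j\le5K$, and $m_k=0$ otherwise. These integers are supported in $[3K,5K]$, and $\sum_k|m_k|\le Ke^K(5K)^D\le e^{20K}$. By \eqref{eq.siegel}, the weights $a_{k+j}$ annihilate all polynomials in $k$ of degree at most $D+1$. Applying this to $k^r$, $k^{r+1}$ and $(k^r-z^r)/(k-z)$ gives
\[
\sum_km_k=\sum_km_kk=0,\qquad\sum_k\frac{m_k}{k-z}=z^rR(z+j).
\]
By \eqref{eq.stieltjes},
\[
\sum_km_kf(k)=\frac{H^2}2e^{-AK}\int z^rg(z)\,d\sigma,
\]
and \eqref{eq.moment} gives the required bounds.
\end{proof}

\end{document}
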